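\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pf}{\noindent \textbf{Proof. }}
\newcommand{\done}{\hfill $\square$ \medskip}

\begin{document}

\title{Schubert polynomials on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that whenever the variables are specialized to complex numbers of modulus one, some Schubert polynomial of $S_n$ has modulus at least $e^{n^2/128-O(n)}$. At $k$th roots of unity, this disproves Zhang's conjecture that the growth rate of the largest value is proportional to $1/k$.
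\end{abstract}

\maketitle

\section{Introduction}

This paper is about how much cancellation can occur when the variables of Schubert polynomials are placed on the unit circle. At a $k$th root of unity, the families with determinantal formulas cancel heavily, and Zhang~\cite{Zhang} conjectured that one such family always contains the largest value. We will show that this is false for every $k \geq 2$, and that for $k \geq 16$ it fails by a factor exponential in $n^2$. The method is to arrange some Schubert polynomials into a matrix which has an explicit eigenvalue.

Let us first state the problem. Permutations act on polynomials by $\tau x_i = x_{\tau(i)}$. We write $r_i$ for the transposition of $i$ and $i+1$, and $\partial_i f = (f - r_i f)/(x_i - x_{i+1})$.

\begin{definition}
The \emph{Schubert polynomials} $\Sch_w$, for $w \in S_n$, are determined by
\[
\Sch_{n \cdots 21} = x_1^{n-1}x_2^{n-2}\cdots x_{n-1}, \qquad
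\partial_i \Sch_w = \begin{cases} \Sch_{wr_i} & \text{if } w(i) > w(i+1), \\ 0 & \text{otherwise.}\end{cases}
\]
For a sequence $t = (t_1, t_2, \ldots)$ of complex numbers, put
\[
M_n(t) = \max_{w \in S_n} |\Sch_w(t)|.
\]
For each $k \geq 1$, fix any primitive $k$th root of unity $\omega$, and put $u_k(n) = M_n(1, \omega, \omega^2, \ldots)$.
\end{definition}

For $u \in S_m$ and $v \in S_p$, let $u \times v = (u(1), \ldots, u(m), m+v(1), \ldots, m+v(p))$. The identity of $S_m$ is written $1^m$.

\begin{definition}
Given $k$, the \emph{layer} $L_p \in S_p$ is the permutation
\[
L_p = (p-k+1, \ldots, p,\;\; p-2k+1, \ldots, p-k,\;\; \ldots),
\]
made of increasing runs of length $k$, except that the last run may be shorter. A permutation is \emph{$k$-multi-layered} if it has the form $L_{p_1} \times \cdots \times L_{p_l}$, where $k$ divides $p_1, \ldots, p_{l-1}$. Let $v_k(n)$ be the maximum of $|\Sch_w(1, \omega, \omega^2, \ldots)|$ over such $w \in S_n$.
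\end{definition}

When $k=1$ these are the \emph{layered} permutations. Stanley~\cite{Stanley} showed that $\log u_1(n)$ has order $n^2$ and asked for its asymptotics; for the existence of the growth rate, see the recent preprint~\cite{Existence}. Merzon and Smirnov~\cite{MS} conjectured that $u_1(n) = v_1(n)$, and Morales, Pak and Panova~\cite{MPP} proved that $n^{-2} \log v_1(n)$ tends to a constant $\gamma = 0.20325\ldots$ (all of our logarithms are natural). Anderson, Panova and Petrov~\cite{APP} found a counterexample to the Merzon--Smirnov conjecture at $n=17$, although their evidence suggests that layered permutations still give the right growth rate.

Zhang~\cite{Zhang} extended the theorem of~\cite{MPP} to roots of unity, proving that $n^{-2}\log v_k(n)$ tends to $\gamma/k$. As far as we know, this is the best previous lower bound for $u_k(n)$. Conjecture~4.8 of~\cite{Zhang} asserts that the maximum is attained by $k$-multi-layered permutations, so that
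\begin{equation}
\label{eqn:exact}
u_k(n) = v_k(n) \quad \text{for all } n,
\end{equation}
and consequently
\begin{equation}
\label{eqn:limit}
\lim_{n \to \infty} \frac{\log u_k(n)}{n^2} = \frac{\gamma}{k}.
\end{equation}

There is good reason to expect the factor $1/k$. By a theorem of Littlewood~\cite{Littlewood}, a Schur polynomial evaluated at complete sets of $k$th roots of unity either vanishes or is, up to sign, a product of $k$ Schur polynomials, each on a scale $k$ times smaller. Kumar~\cite{Kumar} extended this to a family of flagged skew Schur polynomials. A product of $k$ factors of size $e^{c(n/k)^2}$ has size $e^{cn^2/k}$.

Nevertheless, the growth rate does not tend to zero with $k$. We will prove that
\begin{equation}
\label{eqn:main}
\liminf_{n \to \infty} \frac{\log u_k(n)}{n^2} \geq \frac{7\zeta(3)}{64\pi^2} = 0.01332\ldots \qquad \text{for every } k \geq 2
\end{equation}
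(Theorem~\ref{thm:principal}), which contradicts~\eqref{eqn:limit} for all $k \geq 16$. With the constant $1/128$ instead, the same bound holds for \emph{every} sequence $t$ on the unit circle (Theorem~\ref{thm:torus}). It follows that the expansions of Schubert polynomials in standard elementary monomials have coefficients exponential in $n^2$. A separate argument shows that~\eqref{eqn:exact} fails for every $k \geq 2$ (Theorem~\ref{thm:small}). We do not decide~\eqref{eqn:limit} for $k \leq 15$.

\section{Schubert polynomials, and Schur polynomials}

Let $\calS_n = \{\Sch_w : w \in S_n\} \cup \{0\}$. By definition, this set is closed under $\partial_1, \ldots, \partial_{n-1}$. We need the following standard facts, for which see~\cite{Notes} and~\cite{Stanley}.
\begin{enumerate}
\item[(S1)] $\calS_n \subset \calS_{n+1}$. In particular, $M_n(t)$ is weakly increasing in $n$.
\item[(S2)] If $\alpha_1 \geq \cdots \geq \alpha_n \geq 0$ and $\alpha_i \leq n-i$ for all $i$, then $x^{\alpha} \in \calS_n$.
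\item[(S3)] The coefficients of $\Sch_w$ are nonnegative, and their sum is at most $2^{\binom{n}{2}}$.
\item[(S4)] $\Sch_{u \times v} = \Sch_u \cdot \Sch_{1^m \times v}$ for $u \in S_m$.
\end{enumerate}

Write $\calP(a,b)$ for the set of partitions with at most $a$ parts, each at most $b$. It has $\binom{a+b}{a}$ elements. The Schur polynomial $s_\lambda(x_1, \ldots, x_a)$ is obtained from $\prod_i x_i^{\lambda_i + a - i}$ by applying the operators $\partial_i$ along a reduced word for the longest element of $S_a$~\cite{Notes}. We shall also use the Cauchy identities~\cite[I.4]{Macdonald},
\begin{equation}
\label{eqn:cauchy}
\sum_\lambda s_\lambda(x) s_\lambda(y) = \prod_{i,j} \frac{1}{1 - x_i y_j}, \qquad
\sum_\lambda s_\lambda(x) s_{\lambda'}(y) = \prod_{i,j} (1 + x_i y_j).
\end{equation}
An equivalent form of the second one is
\begin{equation}
\label{eqn:resultant}
\prod_{i=1}^a \prod_{j=1}^b (x_i - y_j) = \sum_{\nu \in \calP(b,a)} (-1)^{|\nu|} s_{\nu^\dagger}(x)\, s_\nu(y),
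\end{equation}
where $\nu^\dagger = (b - \nu'_a, \ldots, b - \nu'_1) \in \calP(a,b)$.

\begin{lemma}
\label{lemma:product}
Let $a+b=N$, $\lambda \in \calP(a,b)$ and $\mu \in \calP(b,a)$. Then
\[
(x_1 \cdots x_a)^N \, s_\lambda(x_1, \ldots, x_a)\, s_\mu(x_{a+1}, \ldots, x_N) \in \calS_{2N}.
\]
\end{lemma}

\pf Put $\alpha_i = N + \lambda_i + a - i$ for $1 \leq i \leq a$, and $\alpha_{a+j} = \mu_j + b - j$ for $1 \leq j \leq b$. Then
\[
N \leq \alpha_i \leq 2N - i \quad \text{and} \quad \alpha_{a+j} \leq N - j.
\]
So $\alpha$ is decreasing, and $x^\alpha \in \calS_{2N}$ by (S2). Now apply the divided differences for the longest permutation of the first $a$ variables, and then those for the longest permutation of the next $b$ variables. The result is the stated polynomial. \done

\section{Shuffling two sets of variables}

Split $\{1, \ldots, N\}$ into disjoint sets $A$ and $B$, of sizes $a$ and $b$. Let $\sigma \in S_N$ be the permutation whose one-line notation lists $A$ in increasing order and then $B$ in increasing order. Its inversions, regarded as pairs of values, are the pairs $(i,j) \in A \times B$ with $i > j$. Choose a reduced word $\sigma = r_{i_1} \cdots r_{i_l}$, and put $\partial_\sigma = \partial_{i_1} \cdots \partial_{i_l}$.

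\begin{definition}
The \emph{shuffle matrix} of $(A,B)$ has its rows and columns indexed by $\calP(b,a)$, and its entries are
\[
T_{\mu\nu}(x) = (-1)^{|\nu|}\, \partial_\sigma \Big( (x_1 \cdots x_a)^N s_{\nu^\dagger}(x_1, \ldots, x_a)\, s_\mu(x_{a+1}, \ldots, x_N) \Big).
\]
\end{definition}

By Lemma~\ref{lemma:product}, each entry lies in $\calS_{2N}$, up to sign. We will not need to evaluate any entry, because we can write down an eigenvector. Let $x_B$ stand for the variables $x_j$ with $j \in B$.

\begin{lemma}
\label{lemma:eigenvector}
For every $\mu \in \calP(b,a)$,
\begin{equation}
\label{eqn:eigenvector}
\sum_{\nu \in \calP(b,a)} T_{\mu\nu}(x)\, s_\nu(x_B) = \pm \prod_{i \in A} x_i^N \prod_{\substack{i \in A,\ j \in B \\ i<j}} (x_i - x_j) \cdot s_\mu(x_B),
\end{equation}
with a sign independent of $\mu$.
\end{lemma}

The proof uses the familiar vanishing argument behind the specializations of double Schubert polynomials at permuted variables; compare~\cite{KK, BR}.

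\medskip

\pf Introduce variables $y_j$, $j \in B$, on which $S_N$ acts trivially, and let
\[
f = (x_1 \cdots x_a)^N s_\mu(x_{a+1}, \ldots, x_N) \prod_{i=1}^a \prod_{j \in B} (x_i - y_j).
\]
By~\eqref{eqn:resultant}, the left side of~\eqref{eqn:eigenvector} is obtained from $\partial_\sigma f$ by setting $y_j = x_j$ for all $j \in B$.

Write $\partial_i = (x_i - x_{i+1})^{-1}(1 - r_i)$ and multiply out. This expresses $\partial_\sigma f$ as a sum of $2^l$ terms $c(x) \cdot \tau f$, where $\tau$ is the product of a subword of $r_{i_1} \cdots r_{i_l}$ and $c(x)$ is a rational function of $x$ alone.

Any permutation which carries $\{1, \ldots, a\}$ to $A$ inverts every pair $(i,j) \in A \times B$ with $i>j$, so its length is at least $l$. Thus, if the subword is proper, then $\tau(i) \in B$ for some $i \leq a$. In that case $\tau f$ has a factor $x_j - y_j$, and the term vanishes under our substitution.

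Only the term of the full word is left. With $\sigma_m = r_{i_1} \cdots r_{i_{m-1}}$, its coefficient is
\[
(-1)^l \prod_{m=1}^l \big(x_{\sigma_m(i_m)} - x_{\sigma_m(i_m+1)}\big)^{-1}.
\]
The two subscripts in the $m$th factor are the values which change places when $\sigma_m$ is multiplied on the right by $r_{i_m}$. Since the word is reduced, these pairs run once through the inversions of $\sigma$. So the coefficient is $\pm \prod (x_i - x_j)^{-1}$, over $(i,j) \in A \times B$ with $i > j$. Finally, the substitution turns $\sigma f$ into
\[
\prod_{i \in A} x_i^N \cdot s_\mu(x_B) \prod_{i \in A,\ j \in B}(x_i - x_j),
\]
and multiplying gives~\eqref{eqn:eigenvector}. \done

Both sides of~\eqref{eqn:eigenvector} are polynomials, so we may evaluate them at points with repeated coordinates.

\begin{lemma}
\label{lemma:split}
Suppose that $|t_i| = 1$ for all $i$. For every splitting $\{1, \ldots, N\} = A \sqcup B$,
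\[
M_{2N}(t) \geq 2^{-N} \prod_{i \in A,\ j \in B} |t_i - t_j|^{1/2}.
\]
\end{lemma}

\pf Choose $\mu \in \calP(b,a)$ to maximize $|s_\mu(t_B)|$. The maximum is nonzero, since $s_\emptyset = 1$. At $x=t$, the left side of~\eqref{eqn:eigenvector} has at most $2^N$ terms, each of modulus at most $M_{2N}(t)\, |s_\mu(t_B)|$. Therefore
\[
2^N M_{2N}(t) \geq \prod_{\substack{i \in A,\ j \in B \\ i<j}} |t_i - t_j|.
\]
Exchanging the roles of $A$ and $B$ gives the same bound with $i>j$ in place of $i<j$. Take the geometric mean of the two. \done

\section{Four lemmas on points of the circle}

Throughout this section, $t_j = e^{2\pi \sqrt{-1}\, \theta_j}$ with $\theta_j \in \bbR/\bbZ$. To profit from Lemma~\ref{lemma:split}, we want the points of $A$ to be far from the points of $B$. We will cut the circle along a random diameter, as in the hyperplane rounding of Goemans and Williamson~\cite{GW}.

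\begin{definition}
Let $\|\theta\|$ be the distance from $\theta$ to the nearest integer, and put
\[
\phi(\theta) = \|\theta\| \log \big(2 \sin \pi \|\theta\|\big), \qquad \phi(0) = 0.
\]
This is a continuous function on $\bbR/\bbZ$. We write
\[
\kappa = \int_0^1 \phi(\theta)\, d\theta, \qquad \kappa_k = \frac{1}{k} \sum_{d=0}^{k-1} \phi(d/k).
\]
\end{definition}

\begin{lemma}
\label{lemma:diameter}
We have
\[
\log M_{2N}(t) \geq \frac{1}{2} \sum_{i,j=1}^N \phi(\theta_i - \theta_j) - N \log 2.
\]
\end{lemma}

\pf Choose $\xi \in \bbR/\bbZ$ uniformly, and let $A$ be the set of $i \leq N$ with $\theta_i \in [\xi, \xi + \frac{1}{2})$. Equal points are never separated. In general, $i$ and $j$ are separated with probability $2\|\theta_i - \theta_j\|$, and $|t_i - t_j| = 2 \sin \pi \|\theta_i - \theta_j\|$. So the expected value of $\sum_{i \in A, j \in B} \log |t_i - t_j|$ is $\sum_{i<j} 2\phi(\theta_i - \theta_j)$. Now take logarithms in Lemma~\ref{lemma:split} and average. \done

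\begin{lemma}
\label{lemma:means}
We have $\kappa = 7\zeta(3)/(8\pi^2) = 0.1065\ldots$, and $\kappa_k \geq \kappa$ for all $k \geq 2$.
\end{lemma}

\pf Let $\Lambda(\theta) = \log(2 \sin \pi \theta)$ for $0<\theta<1$. Its Fourier series is $-\sum_{m \geq 1} \cos(2\pi m \theta)/m$, so $\int_0^1 \Lambda = 0$ and
\[
\kappa = 2\int_0^{1/2} \theta \Lambda(\theta)\, d\theta = \frac{1}{\pi^2} \sum_{m \text{ odd}} \frac{1}{m^3} = \frac{7\zeta(3)}{8\pi^2}.
\]
For $0 \leq \theta \leq \frac{1}{2}$, put
\[
G(\theta) = \int_\theta^{1-\theta} \Lambda = -2 \int_0^\theta \Lambda.
\]
Changing the order of integration shows that $\int_0^{1/2} G = \kappa$. The function $\Lambda$ is concave. So is $G$, because $\Lambda$ increases on $(0, \frac{1}{2}]$.

Let $h = \lfloor k/2 \rfloor$. Then
\[
k^2 \kappa_k = \sum_{d=1}^{k-1} \min(d, k-d)\, \Lambda(d/k) = \sum_{j=1}^h R_j, \qquad \text{where } R_j = \sum_{d=j}^{k-j} \Lambda(d/k).
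\]
The value of a concave function at the midpoint of an interval is at least its mean over the interval. Applying this to $\Lambda$ and then to $G$, we get
\begin{equation}
\label{eqn:midpoint}
R_j \geq k\, G\Big(\frac{j - 1/2}{k}\Big) \geq k^2 \int_{(j-1)/k}^{j/k} G.
\end{equation}
Summing over $j$ proves the lemma for even $k$. Also $\kappa_3 = (\log 3)/9 = 0.122\ldots > \kappa$.

Suppose that $k \geq 5$ is odd. The intervals in~\eqref{eqn:midpoint} now miss $[h/k, \frac{1}{2}]$. Since $G(\theta) \leq (1-2\theta) \log 2$, the missing amount is
\[
k^2 \int_{h/k}^{1/2} G \leq \frac{\log 2}{4} < \frac{1}{4}.
\]
We recover it from the term $j=1$, whose exact value is $R_1 = \log k$. On $[0, \frac{1}{5}]$, concavity of the sine gives $2 \sin \pi\theta \geq 5.8\, \theta$, and hence $G(\theta) \leq 2\theta(1 - \log (5.8\, \theta))$. Therefore
\[
k^2 \int_0^{1/k} G \leq \log k + \frac{3}{2} - \log 5.8 < R_1 - \frac{1}{4},
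\]
which completes the proof. \done

These two lemmas are enough for roots of unity. For arbitrary points, we use one bound when their centre of mass is near the origin and another when it is not. Let $P = t_1 + \cdots + t_N$.

\begin{lemma}
\label{lemma:balanced}
We have $\log M_{2N}(t) \geq \frac{1}{24}\big(N^2 - 2|P|^2\big) - N \log 2$.
\end{lemma}

\pf Since $\sum_{i,j} \cos 2\pi(\theta_i - \theta_j) = |P|^2$, Lemma~\ref{lemma:diameter} reduces the claim to the inequality
\[
\phi(\theta) \geq \frac{1 - 2\cos 2\pi\theta}{12}, \qquad 0 < \theta \leq \tfrac{1}{2}.
\]
Put $s = 2 \sin \pi\theta \in (0,2]$ and $X(s) = 6\theta = \frac{6}{\pi} \arcsin \frac{s}{2}$. The inequality becomes
\[
X(s) \log s \geq \frac{s^2-1}{2}.
\]
The function $X$ is convex, with $X(0) = 0$ and $X(1) = 1$.

If $s \leq 1$, then $X(s) \leq s$ and $0 \geq \log s \geq \frac{1}{2}(s - s^{-1})$. So $X(s) \log s \geq s \log s \geq \frac{1}{2}(s^2-1)$.

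If $1 \leq s \leq 2$, we use $X'(1) > 1.1$, together with $X'' > 0.36$ on $[1,2)$. These give
\[
X(s) \geq 1 + 1.1(s-1) + 0.18(s-1)^2 \geq 1 + (s-1) + \frac{(s-1)^2}{4} = \frac{(s+1)^2}{4}.
\]
Multiply this by the inequality $\log s \geq 2(s-1)/(s+1)$. \done

\begin{lemma}
\label{lemma:unbalanced}
We have $\log M_{2N}(t) \geq \frac{1}{4}|P|^2 - N \log 2$.
\end{lemma}

\pf Put $\rho = |P|/(2N) \leq \frac{1}{2}$. Choose $c \in \bbC$ with $|c| = \rho$ and $cP = \rho |P|$, and let $y$ consist of $N$ copies of $c$. For $\lambda \in \calP(N,N)$, the polynomial $s_\lambda(x_1, \ldots, x_N)$ lies in $\calS_{2N}$, by (S2) and the closure under divided differences. There are at most $4^N$ such $\lambda$. So the identities~\eqref{eqn:cauchy} and the Cauchy--Schwarz inequality give
\[
\prod_{j=1}^N |1 + ct_j|^N \leq M_{2N}(t) \sum_{\lambda \in \calP(N,N)} |s_{\lambda'}(y)| \leq M_{2N}(t) \cdot 2^N (1 - \rho^2)^{-N^2/2}.
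\]
If $ct_j$ has argument $\psi_j$, then $\log|1 + ct_j| = \frac{1}{2}\log(1 + \rho^2 + 2\rho \cos \psi_j)$. This is a concave function of $\cos \psi_j \in [-1,1]$, so it lies above its chord:
\[
\log |1 + ct_j| \geq \tfrac{1}{2} \log(1-\rho^2) + \cos \psi_j \cdot \artanh \rho.
\]
We may assume $\rho > 0$, and then $\sum_j \cos \psi_j = |P| = 2\rho N$. It follows that
\[
\log \big(2^N M_{2N}(t)\big) \geq N^2 \big( \log(1-\rho^2) + 2\rho \artanh \rho \big) = N^2 \sum_{m \geq 1} \frac{\rho^{2m}}{m(2m-1)} \geq N^2\rho^2,
\]
and $N^2 \rho^2 = |P|^2/4$. \done

\section{The growth of the largest specialization}

\begin{theorem}
\label{thm:torus}
Suppose that $|t_i| = 1$ for all $i$, and let $N = \lfloor n/2 \rfloor$. Then
\[
2^{-N} e^{N^2/32} \leq M_n(t) \leq 2^{\binom{n}{2}}.
\]
\end{theorem}

\pf The upper bound is (S3). For the lower bound, add $\frac{3}{4}$ of the inequality of Lemma~\ref{lemma:balanced} to $\frac{1}{4}$ of the inequality of Lemma~\ref{lemma:unbalanced}. The terms in $|P|^2$ cancel, leaving $\log M_{2N}(t) \geq N^2/32 - N \log 2$. Then use (S1). \done

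The next theorem contains~\eqref{eqn:main}.

\begin{theorem}
\label{thm:principal}
For every complex number $q \neq 1$ of modulus one,
\[
\liminf_{n \to \infty} \frac{\log M_n(1, q, q^2, \ldots)}{n^2} \geq \frac{7\zeta(3)}{64\pi^2}.
\]
\end{theorem}

\pf The powers of $q$ are equidistributed in the group of $k$th roots of unity if $q$ has finite order $k$, and in the whole circle otherwise. Since $\phi$ is continuous, the average $N^{-2} \sum_{i,j \leq N} \phi(\theta_i - \theta_j)$ tends to $\kappa_k$ in the first case and to $\kappa$ in the second. By Lemma~\ref{lemma:means}, the limit is at least $\kappa$ in both. Lemma~\ref{lemma:diameter} with $N = \lfloor n/2 \rfloor$, together with (S1), now gives the lower bound $\kappa/8$. \done

\begin{corollary}
\label{cor:zhang}
There is an absolute constant $\delta > 0$ such that, for all $n$ sufficiently large in terms of $k$,
\begin{align*}
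u_k(n) &\geq e^{\delta n^2}\, v_k(n) && \text{if } k \geq 16, \\
u_k(n) &\geq e^{\delta n^2}\, u_1(\lceil n/k \rceil)^k && \text{if } k \geq 27.
\end{align*}
Equation~\eqref{eqn:limit} is false for every $k \geq 16$.
\end{corollary}

\pf We have $\kappa/8 > 0.0133$. By Zhang's theorem, the growth rate of $v_k(n)$ is $\gamma/k$, which is less than $0.0128$ for $k \geq 16$. By (S3), the growth rate of $u_1(\lceil n/k \rceil)^k$ is at most $(\log 2)/(2k)$, which is less than $0.0129$ for $k \geq 27$. \done

The second inequality shows that~\eqref{eqn:limit} cannot be repaired by replacing $\gamma$ with the true growth rate of $u_1(n)$. It also shows that Littlewood's factorization does not extend to all Schubert polynomials: the value $\Sch_w(1, \omega, \omega^2, \ldots)$ can be far too large to be a product of $k$ values $\Sch_v(1,1,\ldots)$ with $v \in S_{\lceil n/k \rceil}$.

Here is a consequence which does not mention roots of unity. The $n!$ \emph{standard elementary monomials}
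\[
e_{l_1}(x_1)\, e_{l_2}(x_1, x_2) \cdots e_{l_{n-1}}(x_1, \ldots, x_{n-1}), \qquad 0 \leq l_i \leq i,
\]
form a $\bbZ$-basis for the span of $\calS_n$. The expansion of $\Sch_w$ in this basis is what defines the quantum Schubert polynomial~\cite{FGP}. It was studied by Winkel~\cite{Winkel}, and its coefficients have been observed to be small in examples; see~\cite[Section 8.1]{Rodriguez}. They do not stay small.

\begin{corollary}
Let $E(n)$ be the largest modulus of a coefficient in these expansions, over all $w \in S_n$. Then
\[
\liminf_{n \to \infty} \frac{\log E(n)}{n^2} \geq \frac{7\zeta(3)}{64\pi^2}.
\]
\end{corollary}

\pf Fix $k \geq 2$. The polynomial $\prod_{j=0}^{i-1}(1 - \omega^j z)$ is the product of $(1-z^k)^{\lfloor i/k \rfloor}$ and fewer than $k$ further factors $1 - \omega^j z$. Hence $|e_l(1, \omega, \ldots, \omega^{i-1})| \leq 2^{i/k + k}$ for all $l$, and
\[
u_k(n) \leq E(n) \cdot n! \cdot 2^{n^2/(2k) + kn}.
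\]
By Theorem~\ref{thm:principal}, the lower limit is at least $\kappa/8 - (\log 2)/(2k)$. Let $k \to \infty$. \done

\section{A counterexample for every order}

It remains to disprove~\eqref{eqn:exact} for small $k$. We will do this by letting two layers meet at a position which is not a multiple of $k$.

Let $F(c,d)$ be the value of $\Sch_{1^c \times (d, \ldots, 2, 1)}$ at $(1,1,\ldots)$. By results of Fomin--Kirillov and Proctor (see~\cite[Section 2]{MPP}),
\begin{equation}
\label{eqn:proctor}
F(c,d) = \prod_{1 \leq i<j \leq d} \frac{2c+i+j-1}{i+j-1}.
\end{equation}
Fix $k \geq 2$, and put $\Phi(m,p) = |\Sch_{1^m \times L_p}(1, \omega, \omega^2, \ldots)|$.

\begin{lemma}
\label{lemma:blocks}
For all $c, d \geq 0$,
\begin{align*}
\Phi(kc, kd) &= F(c,d)^k, \\
\Phi(kc, kd+1) &= F(c,d)^{k-1} F(c,d+1), \\
\Phi(kc+1, kd) &= F(c,d)^{k-1} F(c+1,d).
\end{align*}
\end{lemma}

The first two cases are among those treated by Zhang~\cite{Zhang}, and the first also follows from~\cite{Kumar}. We prove all three together, by viewing the problem as one which is $k$ times smaller and carries $k \times k$ matrix weights. For $k=2$, a coarsening of this kind was used on lozenge tilings by Young~\cite{Young} and by Foster and Young~\cite{FY}.

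\medskip

\pf We use Wachs's flagged Jacobi--Trudi formula~\cite{Wachs} in the following case. If the Lehmer code of $w$ is $(0^m, \lambda_1, \ldots, \lambda_l, 0, \ldots)$ with $\lambda_1 \geq \cdots \geq \lambda_l \geq 0$, then
\begin{equation}
\label{eqn:wachs}
\Sch_w = \det \big[ h_{\lambda_i - i + j}(x_1, \ldots, x_{f_i}) \big]_{i,j=1}^l, \qquad f_i = m + \max\{i' \leq l : \lambda_{i'} = \lambda_i\}.
\end{equation}
For a rational function $g(z)$, let $\Res_z g$ be the coefficient of $z^{-1}$ in its expansion at infinity. For every integer $e$,
\[
h_e(x_1, \ldots, x_f) = \Res_z \frac{z^{e+f-1}}{(z-x_1) \cdots (z-x_f)}.
\]
For $1 \leq \beta, \beta' \leq d$, put
\[
H_{\beta\beta'}(Z) = \frac{Z^{c+d-\beta+\beta'-1}}{(Z-1)^{c+\beta}}.
\]
Formula~\eqref{eqn:wachs}, applied to staircase partitions at $x = (1,1,\ldots)$, says that
\begin{equation}
\label{eqn:coarse}
\det \big[ \Res_Z \big( D(Z) H_{\beta\beta'}(Z) \big) \big]_{\beta, \beta' = 1}^d =
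\begin{cases}
F(c,d) & \text{if } D = 1, \\
F(c,d+1) & \text{if } D = Z, \\
F(c+1,d) & \text{if } D = Z/(Z-1).
\end{cases}
\end{equation}

Now take $w = 1^m \times L_p$, with $m = kc + \epsilon$ and $p = kd + \epsilon'$, where $(\epsilon, \epsilon')$ is $(0,0)$, $(0,1)$ or $(1,0)$. Apply~\eqref{eqn:wachs} with $l = kd$. Write the indices as $i = k(\beta-1)+s+1$ and $j = k(\beta'-1)+s'+1$, with $0 \leq s, s' < k$. Then $\lambda_i = p - k\beta$ and $f_i = m + k\beta$. At $x = (1, \omega, \omega^2, \ldots)$, the $(i,j)$ entry is
\[
\Res_z \Big( H_{\beta\beta'}(z^k)\, z^{k-1-s}\, z^{s'} \eta(z) \Big), \qquad \eta(z) = \frac{z^{\epsilon + \epsilon'}}{(z-1)^\epsilon}.
\]
Put $Z = z^k$, and regard $\bbC(z)$ as a vector space over $\bbC(Z)$ with basis $1, z, \ldots, z^{k-1}$. If $g = \sum_s z^s g_s(Z)$, then $\Res_z (z^{k-1-s} g) = \Res_Z g_s$. So the $k \times k$ block in position $(\beta, \beta')$ is
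\[
\Res_Z \big( H_{\beta\beta'}(Z)\, C(Z) \big),
\]
where $C(Z)$ is the matrix of multiplication by $\eta$.

We claim that there are constant matrices $U$ and $V$, with $\det(UV) = \pm 1$, such that
\[
C(Z) = U \diag(\eta(Z), 1, \ldots, 1)\, V.
\]
For $\eta = 1$ there is nothing to prove. For $\eta = z$, the matrix $C$ is a cyclic permutation matrix with one entry replaced by $Z$. For $\eta = z/(z-1)$, we have $\eta^{-1} = 1 - z^{-1}$, so
\[
C^{-1} = I - J - Z^{-1}K,
\]
where $J$ has ones just above the diagonal and $K$ has a single one in the lower left corner. The matrix $\Pi = (I-J)^{-1}K$ has ones in its first column and zeros elsewhere, so it is an idempotent of rank one. Since $C = (I - Z^{-1}\Pi)^{-1}(I-J)^{-1}$, diagonalizing $\Pi$ proves the claim.

The same $U$ and $V$ occur in every block, so removing them changes the determinant only by a sign. What is left is a direct sum of $k$ matrices of the form~\eqref{eqn:coarse}, one with $D = \eta(Z)$ and the others with $D=1$. \done

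\begin{theorem}
\label{thm:small}
For every $k \geq 2$,
\[
u_k(6k+1) \geq 660 \cdot 84^{k-1} > v_k(6k+1).
\]
\end{theorem}

\pf Let $w = L_k \times L_{k+1} \times L_{4k} \in S_{6k+1}$. By (S4), Lemma~\ref{lemma:blocks} and~\eqref{eqn:proctor},
\begin{align*}
|\Sch_w(1, \omega, \omega^2, \ldots)| &= \Phi(0,k)\, \Phi(k, k+1)\, \Phi(2k+1, 4k) \\
&= F(1,2) \cdot F(2,4)^{k-1} F(3,4) = 2 \cdot 84^{k-1} \cdot 330.
\end{align*}

On the other hand, the last layer of a $k$-multi-layered permutation in $S_{6k+1}$ begins after $kj$ positions, for some $0 \leq j \leq 6$. By (S4) and Lemma~\ref{lemma:blocks}, its value has modulus at most
\[
\big( v_1(j) F(j, 6-j) \big)^{k-1} \cdot v_1(j) F(j, 7-j).
\]
Here $v_1(0) = 1$ and $v_1(j) = \max_{i<j} v_1(i) F(i, j-i)$, so~\eqref{eqn:proctor} gives the following table.
\[
\begin{array}{c|ccccccc}
j & 0 & 1 & 2 & 3 & 4 & 5 & 6 \\ \hline
v_1(j) & 1 & 1 & 1 & 2 & 5 & 14 & 84 \\
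v_1(j) F(j, 6-j) & 1 & 42 & 84 & 60 & 25 & 14 & 84 \\
v_1(j) F(j, 7-j) & 1 & 132 & 594 & 660 & 275 & 84 & 84
\end{array}
\]
The maxima of the last two rows are $84$ and $660$, and no column contains both. \done

\section{Conclusions}

Zhang's conjecture fails for every $k \geq 2$, but our information about the growth rate is incomplete. For $2 \leq k \leq 15$ we have refuted~\eqref{eqn:exact} at one value of $n$, and this says nothing about~\eqref{eqn:limit}. We have also not shown that $n^{-2} \log u_k(n)$ converges for any $k \geq 2$.

There is no reason to think that the constant in~\eqref{eqn:main} is sharp, since the entries of the shuffle matrix involve only half of the available variables. It would be interesting to know the true growth rate as $k \to \infty$. Finally, the eigenvalue argument shows that some entry of the matrix is large without saying which one, so we do not have an explicit sequence of permutations which achieves~\eqref{eqn:main}.

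\end{document}
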